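# Finite-Size Corrections to the Impurity Levels of the Spin-1 Antiferromagnetic Heisenberg Chain with a Spin-1/2 Impurity

Claude

*Autonomous unpublished manuscript*

The levels which a spin-1/2 impurity produces in the Haldane gap are studied analytically, for an impurity-host coupling of either sign and of any strength. We prove that these levels converge as the number $N$ of host spins grows, and that the continuum begins exactly at the bulk gap $\Delta$. A level with limiting excitation energy $E$, nondegenerate in its magnetization sector, has a finite-size correction of at most $\exp[-N/\xi_E+o(N)]$, where

$$\tanh(1/\xi_E)=\sqrt{1-E^2/\Delta^2}\;\tanh(1/\xi)$$

and $\xi$ is the decay length of the finite-size correction to the ground-state energy of the pure ring. Up to a relative error of order $\xi^{-2}$, this is the exponent predicted by relativistic field theory, although neither Lorentz invariance nor a particle picture is assumed. The only hypothesis concerns the pure chain. It is known to hold without single-ion anisotropy and for anisotropy close to $1/4$.

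KEYWORDS: Haldane gap, spin-1/2 impurity, finite-size correction, spatial transfer operator, cross theorem, NENP:Cu$^{2+}$ system

## §1. Introduction

The spin-1 antiferromagnetic Heisenberg chain has an excitation gap,$^{1)}$ and each end of an open chain carries an effective spin 1/2.$^{2,3)}$ A spin-1/2 impurity couples to two such end spins and produces discrete levels in the gap. These levels were observed by electron spin resonance (ESR) in NENP doped with Cu$^{2+}$.$^{4)}$

Kaburagi and Tonegawa$^{5)}$ treated the levels to first order in the impurity coupling, and Sørensen and Affleck$^{6)}$ studied the isotropic chain by the density-matrix renormalization group. Tonegawa and Kaburagi$^{7)}$ included the single-ion anisotropy and diagonalized rings with $N\le17$ host spins. They obtained the thermodynamic limit of each excitation energy from the fitting formula

$$\Delta_{(M,P)}(N)=\Delta_{(M,P)}(\infty)+A\,e^{-N/\xi_{\rm fit}}N^{-p},\tag{1}$$

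where $M$ and $P$ are the magnetization and the reflection parity, and $A$, $\xi_{\rm fit}$ and $p$ are adjusted separately for each level. Both the existence of the limit and the exponential approach to it were assumed.

Field theory suggests what the decay length should be. Lüscher's analysis,$^{8)}$ extended to boundaries by Bajnok, Palla and Takács,$^{9)}$ attributes the correction to a virtual particle crossing the system. For a bound state of energy $E$ it leads to the exponent $\sqrt{1-E^2/\Delta^2}/\xi$. This reasoning presupposes relativistic particles and analytic scattering amplitudes. Rigorous estimates for local perturbations of gapped spin systems$^{10)}$ give exponential locality, but not this exponent.

Recently OpenAI$^{11)}$ gave a computer-assisted proof of the Haldane gap on even rings, by reading the partition function both along space and along imaginary time. The method has been sharpened and extended by Lu$^{12)}$ and Grover,$^{13)}$ and Richards-Smith$^{14)}$ has applied it near the anisotropy $1/4$. These works give lower bounds on gaps. To our knowledge, the limit and the rate of convergence of the impurity levels have not been treated rigorously.

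In the present paper we replace the assumptions behind eq. (1) by a theorem. In units of the host exchange constant, the Hamiltonian is

$$\mathcal H_N=\sum_{\ell=1}^{N-1}\vec S_\ell\cdot\vec S_{\ell+1}+d\sum_{\ell=1}^N(S_\ell^z)^2+J'\,\vec s_0\cdot(\vec S_1+\vec S_N),\tag{2}$$

where the $\vec S_\ell$ have spin 1 and $\vec s_0$ has spin 1/2. As in ref. 7, $N$ is odd. The coupling $J'$ is any real number.

Our method uses the spatial transfer operator$^{15,16)}$ in the form given in ref. 11. We first bound the impurity's transfer operator by repeating the impurity periodically, as is done in chessboard estimates.$^{17)}$ We then form a generating function in both the length and the energy, and continue it by the cross theorem of Siciak and Zakharyuta.$^{18)}$ Combining two positivity structures by analytic continuation is an idea familiar from the work of Osterwalder and Schrader.$^{19)}$

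The theorem is stated and proved in §2, and §3 applies it to the numerical and experimental data. A summary is given in §4. The Appendix verifies the hypothesis on the pure chain and supplies two estimates from potential theory.

## §2. Results of the Analytical Calculation

Let $\mathcal H^{\rm p}_n$ be the pure periodic ring of $n$ spin-1 sites with anisotropy $d$. From every Hamiltonian we subtract the bulk ground-state energy per site, once for each host spin. Let $E^{\rm p}_n$, $\Delta_n$ and $Z_n(\beta)$ be the ground-state energy, the gap and the partition function of $\mathcal H_n^{\rm p}$. We define two bulk constants by

$$\Delta=\liminf_{n\ {\rm even}}\Delta_n,\qquad \frac1\xi=\liminf_{n\ {\rm even}}\Bigl(-\frac1n\ln|E^{\rm p}_n|\Bigr).\tag{3}$$

Our hypothesis is that, for some $c>0$ and all large even $n$,

$$Z_n(\beta=n)\le1+e^{-cn}.\tag{G}$$

It implies $\Delta>0$ and $1/\xi>0$, as shown in §2.1. The Appendix derives (G) from ref. 11 for $d=0$, and from ref. 14 for $|d-1/4|\le10^{-6}$.

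**Theorem.** *Assume* (G)*, fix any real $J'$, and let $N\to\infty$ through odd values.*

(a) *The ground-state energy of $\mathcal H_N$ has a limit $\epsilon_*$. Measure all energies from $\epsilon_*$. There are limiting levels $0=x_0<x_1<\cdots<\Delta$, finitely many below any $\Delta'<\Delta$, such that the spectrum below $\Delta'$ accumulates only at these points. The number of eigenvalues with given $M$ that approach $x_i$ is finite and eventually constant. For every $\Delta''>\Delta$, the number of eigenvalues below $\Delta''$ tends to infinity.*

(b) *Let $E=x_i$, and let $E+\delta_1(N),\dots,E+\delta_m(N)$ be the eigenvalues with given $M$ that approach $E$. Then*

$$\Bigl|\sum_{l}\delta_l(N)\Bigr|+\sum_l\delta_l(N)^2\le e^{-N/\xi_E+o(N)},\qquad \tanh\frac1{\xi_E}=\sqrt{1-\frac{E^2}{\Delta^2}}\,\tanh\frac1\xi .\tag{4}$$

For $m=1$ the level itself converges at the rate $1/\xi_E$. For $m>1$ the mean of the group converges at this rate, and each member at no less than half of it. Since $\xi_0=\xi\le\xi_E$, an excitation energy obeys

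$$|\Delta_{(M,P)}(N)-E|\le e^{-N/\xi_E+o(N)}\tag{5}$$

whenever the level and the ground level both have $m=1$. We identify levels by their order within a sector of fixed $M$, and do not use the parity.

In the proofs, $\Delta'<\Delta$, $\kappa<1/\xi$ and $\eta$ are arbitrary positive numbers. The letter $C$ denotes constants independent of the lengths and of $\beta$.

### *2.1 The transfer operators*

A bond history $\sigma$ is a finite time-ordered list of pairs $(\tau,a)$, with $0<\tau<\beta$ and $a\in\{x,y,z\}$. With Lebesgue measure on the times, the set of histories has total mass $e^{3\beta}$. Given two histories, we merge them into one ordered list $(\tau_1,a_1),\dots,(\tau_k,a_k)$. For real $\phi$ we define

$$\begin{aligned}
T(\sigma,\sigma')&={\rm Tr}\bigl[e^{i\phi S^z}U(\beta-\tau_k)\,iS^{a_k}\cdots U(\tau_2-\tau_1)\,iS^{a_1}\,U(\tau_1)\bigr],\\
D(\sigma,\sigma')&=(J')^k\,{\rm Tr}\bigl[e^{i\phi s^z}\,is^{a_k}\cdots is^{a_1}\bigr].
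\end{aligned}\tag{6}$$

Here $U(\tau)=e^{-\tau v}$, and $v$ is the single-site term $d(S^z)^2$ with the subtraction included.

Both kernels are symmetric. They are real because every factor commutes with time reversal. They therefore define self-adjoint Hilbert-Schmidt operators, with norms at most $e^{C\beta}$ for $\beta\ge1$. After the times are rescaled to $(0,1)$, these operators are continuous in $\beta$ and $\phi$.

We expand the Boltzmann operator in the exchange terms, using $-\vec S\cdot\vec S'=\sum_a(iS^a)(iS'^a)$. The trace factorizes over sites, and gives

$${\rm Tr}\,e^{i\phi M-\beta\mathcal H_n^{\rm p}}={\rm Tr}\,T^n,\qquad {\rm Tr}\,e^{i\phi M-\beta\mathcal H_N}={\rm Tr}\,T^ND .\tag{7}$$

The same rule holds for rings with several impurities.

For even $n$, $Z_n(\beta)$ is a sum of $n$-th powers of nonnegative numbers, and also a sum of $\beta$-th powers. Hence

$$Z_{n'}(\beta')\le Z_n(\beta)^{n'\beta'/n\beta}\qquad(n'\ge n\ \text{both even},\ \beta'\ge\beta).\tag{8}$$

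Letting $n',\beta'\to\infty$ shows that $Z_n(\beta)\ge1$, and so $E_n^{\rm p}\le0$. Then (G) gives $|E^{\rm p}_n|\le e^{-cn}$ and $\Delta_n\ge c$ for large even $n$. In particular the ground state is unique, and it has $M=0$ by spin-flip symmetry.

Let $\lambda_0,\lambda_1,\dots$ be the eigenvalues of $T$ in order of decreasing modulus.

**Lemma 1.** *For large $\beta$ and all $\phi$, we have $|\lambda_0^2-1|\le e^{-\Delta'\beta}$ and $|\lambda_1|\le e^{-\kappa}$.*

*Proof.* Choose $\Delta'<\Delta_*<\Delta$ and $\kappa<\kappa_*<1/\xi$. Let $n$ be an even integer nearest to $\beta\Delta_*/\kappa_*$.

For fixed $\theta>0$, (G) and eq. (8) give $Z_n(\theta\beta)\le2$ when $\beta$ is large. The excited states thus contribute at most $2\exp[-(1-\theta)\beta(\Delta_n+E_n^{\rm p})]$ to $Z_n(\beta)$. For small $\theta$ this is below $e^{-\Delta_*\beta}$. The ground state contributes $1+O(e^{-\kappa_*n})$.

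The same estimates hold for the ring of length $2n$. With $\omega=e^{-\kappa_*n}$, which is comparable to $e^{-\Delta_*\beta}$, we obtain

$$\sum_k\lambda_k^n=1+O(\omega),\qquad\sum_k\lambda_k^{2n}=1+O(\omega).$$

Since $\lambda_0^n\ge\sum\lambda_k^{2n}/\sum\lambda_k^n$, it follows that $\lambda_0^n=1+O(\omega)$ and $\lambda_1^n=O(\omega)$. $\square$

At $\phi=0$ we have $\lambda_0\ge1$, because $Z_n\ge1$ for even $n$ and $Z_n>0$ for odd $n$. Let $\Omega$ be the corresponding normalized eigenvector, and put $g(\beta)=\langle\Omega,D\Omega\rangle$.

The norm of $D$ may exceed $g$ by a factor exponential in $\beta$. The next lemma removes this factor by attaching a fixed number of host sites on each side of the impurity.

**Lemma 2.** *The limit $\epsilon_*=-\lim_{\beta\to\infty}\beta^{-1}\ln g(\beta)$ exists and is finite. For every $\eta>0$ there is an $n$ such that $W=T^nDT^n$ satisfies $\|W\|\le e^{-\beta(\epsilon_*-\eta)}$ for large $\beta$ and all $\phi$.*

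*Proof.* By Lemma 1, $g=\lim_N{\rm Tr}\,e^{-\beta\mathcal H_N}/Z_N$. The impurity ring differs from a pure ring and a free spin by a bounded operator, so $e^{-C\beta}\le g\le e^{C\beta}$. We first define $\epsilon_*$ as the upper limit of $-\beta^{-1}\ln g$.

The quantity ${\rm Tr}\,W^{2m}$ is the twisted partition function of a ring with $2m$ equally spaced impurities. It is bounded by the untwisted one. For $\beta\ge b$, the latter is at most the $(\beta/b)$-th power of its value at inverse temperature $b$. Taking the $2m$-th root and letting $m\to\infty$, we find

$$\|W(\beta,\phi)\|\le\|W(b,0)\|^{\beta/b}.\tag{9}$$

Choose a large $b$ with $g(b)\le e^{-b(\epsilon_*-\eta/2)}$, and take $n=\lceil Kb\rceil$. At $(b,0)$, Lemma 1 gives $\lambda_0^n\le2$ and

$$\|W\|\le4g+5e^{-\kappa n}\|D\|\le9g,$$

provided the constant $K$ is large. Equation (9) now gives the asserted bound. Finally, $g(\beta)\le\|W(\beta,0)\|$ shows that the upper limit is a limit. $\square$

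From now on we subtract $\epsilon_*$ from $\mathcal H_N$, so that $\epsilon_*=0$. Apply Lemma 2 with $\eta/3$. By eq. (8) and (G), we can choose an even $m$ such that ${\rm Tr}\,T^m\le Z_m(\beta)\le e^{\eta\beta/3}$ for large $\beta$.

Put $N_0=2n+m+1$ and $c_k=\lambda_k^{m+1}W_{kk}$, where $W_{kk}$ is taken in the eigenbasis of $T$. For large $\beta$, all $\phi$ and all $j\ge0$,

$${\rm Tr}\,e^{i\phi M-\beta\mathcal H_{N_0+2j}}=\sum_kc_k\lambda_k^{2j},\qquad\sum_k|c_k|\le e^{\eta\beta}.\tag{10}$$

At $\phi=0$, separation of the leading term gives

$${\rm Tr}\,e^{-\beta\mathcal H_N}=g\lambda_0^N+O(e^{\eta\beta-\kappa N}),\qquad Z_N(\beta)=\lambda_0^N+O(e^{\eta\beta-\kappa N}).\tag{11}$$

### *2.2 The limiting levels*

We first show that the ground-state energy $\epsilon_0(N)$ tends to zero. Take $b=(2/\Delta')\ln N$, so that $1\le\lambda_0^N\le2$ for $\beta\ge b$. Equation (11) and Lemma 2 give

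$${\rm Tr}\,e^{-b\mathcal H_N}\le Ce^{\eta b},\qquad {\rm Tr}\,e^{-2b\mathcal H_N}\ge\tfrac12e^{-2\eta b}.$$

The first inequality gives $\epsilon_0(N)\ge-\eta-o(1)$. The second trace is at most $e^{-b\epsilon_0(N)}$ times the first, which gives $\epsilon_0(N)\le3\eta+o(1)$. Since $\eta$ is arbitrary, $\epsilon_0(N)\to0$. The first inequality also shows that there are at most $N^C$ levels below any fixed energy.

To compare different lengths we add an uncoupled pure ring, which cancels the bulk contribution.

**Lemma 3.** *Let each of two systems, A and B, consist of one impurity ring and at most one uncoupled even pure ring. Suppose that all ring lengths lie in $[L,10L]$ and that the total numbers of host spins agree. If $f$ is smooth and vanishes above some energy, then*

$${\rm Tr}f(\mathcal H_{\rm A})-{\rm Tr}f(\mathcal H_{\rm B})=O(L^{-2}).$$

*Proof.* Put $b=(2/\Delta')\ln L$. By eq. (11), the two partition functions differ by $O(e^{-\kappa L/2})$ for $b\le\beta\le b+\sqrt L$. Both are at most $L^C$ at $\beta=b$, and both spectra lie above $-1$ for large $L$.

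On $[0,e]$ consider $\psi(u)=u^{-b}f(-\ln u)$, which vanishes near $u=0$. Its $k$-th derivative is bounded by $C_kL^C(\ln L)^k$, with $C$ independent of $k$. By Jackson's approximation theorem,$^{20)}$ there is a polynomial $\sum_lp_lu^l$ of degree at most $\sqrt L$ which approximates $\psi$ within $C_kL^{C-k/2}(\ln L)^k$. The usual coefficient bound for a polynomial on an interval gives $\sum|p_l|\le e^{C\sqrt L}$.

Since $f(\mathcal H)=e^{-b\mathcal H}\psi(e^{-\mathcal H})$, a sufficiently large $k$ gives, for either system,

$${\rm Tr}f(\mathcal H)=\sum_lp_l\,{\rm Tr}\,e^{-(b+l)\mathcal H}+O(L^{-2}).$$

The sums for A and B differ by $O(e^{C\sqrt L-\kappa L/2})$. $\square$

Write $I_N={\rm Tr}f(\mathcal H_N)$, and let $f$ vanish above some $\Delta'<\Delta$. We apply Lemma 3 with impurity and pure lengths $(N,N+1)$ and $(N+2,N-1)$. Excited states of the pure rings do not contribute for large $N$. Their ground-state energies are exponentially small and shift only polynomially many relevant levels. Hence $I_{N+2}-I_N=O(N^{-2})$, and $I_N$ converges.

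The counting measures of the spectra therefore converge on $(-\infty,\Delta)$ to a locally finite measure. As a limit of integer-valued measures, it consists of atoms with integer masses. These atoms are the $x_i$, and the lowest is $x_0=0$.

Next let $\Delta''>\Delta$. Take $0\le f\le1$, vanishing above $\Delta''$ and equal to one up to $(\Delta+\Delta'')/2$. For even $n$ with $n\le N\le9n$, we compare the impurity ring of length $N+n$ with the pair $(N,n)$. This gives

$$I_{N+n}\ge I_N+\chi_n-O(n^{-2}).\tag{12}$$

Here $\chi_n=1$ if $n$ is large and $\Delta_n$ is sufficiently close to $\Delta$, because the first excited state of the pure ring then contributes. Otherwise $\chi_n=0$.

There are infinitely many lengths with $\chi_n=1$. Choose $q$ of them, widely separated. Any sufficiently long ring can be shortened by steps of the form (12) so as to use each of the $q$ lengths once: between them, remove about one third of the ring at each step. The errors form a geometric series, so $\liminf I_N\ge q-C$. Since $q$ is arbitrary, $I_N\to\infty$.

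This proves (a), except for the statement about fixed $M$, which is obtained together with (b).

### *2.3 The rate of convergence*

Fix $M$ and $E=x_i$, and take any $a$ with $0<a<1/\xi_E$. By eq. (4), we can choose $\Delta'$ close to $\Delta$, $\kappa>a$ close to $1/\xi$, and $\eta$ small, so that

$$\frac2\pi\arcsin\frac{E+\eta}{\Delta'+\eta}+\frac2\pi\arcsin\frac{\tanh(a+\eta)}{\tanh(\kappa+\eta)}<1.\tag{13}$$

We also require that $E<\Delta'-\eta$ and that $\Delta'$ is not a limiting level. Below, $x_l$ runs over the limiting levels under $\Delta'$.

Let $r>0$ be much smaller than $\eta$; it will be fixed shortly. By §2.2 there is an odd $N_1\ge N_0$ such that, for $N\ge N_1$, every level below $\Delta'$ lies within $r$ of some $x_l$. Put $N=N_1+2j$.

We project eq. (10) onto the sector $M$ by integration over $\phi$. For a sufficiently large $\beta_0$ and all $\beta\ge\beta_0$, this gives

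$${\rm Tr}_M\,e^{-\beta\mathcal H_N}=\int y^j\,d\nu_\beta(y).\tag{14}$$

The complex measure $\nu_\beta$ has total variation at most $Ce^{\eta\beta}$. By Lemma 1 it is supported on

$$[0,e^{-2\kappa}]\ \cup\ [1-e^{-\Delta'\beta},\,1+e^{-\Delta'\beta}].$$

We take $\beta_0$ so large that $e^{-\Delta'\beta_0}\le r$. Now define

$$F_j(z)={\rm Tr}_M\frac{e^{-\beta_0\mathcal H_N}}{\mathcal H_N-z},\qquad G(w,z)=\sum_{j\ge0}w^jF_j(z),\tag{15}$$

and introduce the regions

$$\begin{aligned}
\mathcal A&=\{|w|<e^{-2\eta}\},&\mathcal D&=\mathbb C\setminus\bigl([e^{2\kappa},\infty)\cup[1-2r,1+2r]\bigr),\\
\mathcal B&=\{{\rm Re}\,z<-\eta\},&\mathcal G&=\mathbb C\setminus\Bigl([\Delta',\infty)\cup\bigcup_l[x_l-r,x_l+r]\Bigr).
\end{aligned}$$

The function $G$ is holomorphic on two overlapping products.

First, eq. (14) gives $|F_j(z)|\le C(1+r)^j/{\rm dist}(z,\partial\mathcal G)$. The series (15) is therefore holomorphic on $\mathcal A\times\mathcal G$.

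Second, on $\mathcal A\times\mathcal B$ we write the resolvent as a Laplace integral and sum over $j$:

$$G(w,z)=\int_0^\infty dt\;e^{tz}\int\frac{d\nu_{\beta_0+t}(y)}{1-wy}.\tag{16}$$

The right-hand side is holomorphic on $\mathcal D\times\mathcal B$. The two slit planes express the reality of the spectra of $\mathcal H_N$ and of $T$, respectively.

By the cross theorem, stated in the Appendix, $G$ extends holomorphically to

$$\{(w,z)\in\mathcal D\times\mathcal G:\ h_{\mathcal D}(w)+h_{\mathcal G}(z)<1\},\tag{17}$$

where $h_{\mathcal D}$ and $h_{\mathcal G}$ are the relative extremal functions of $\mathcal A$ and $\mathcal B$. For small $\rho>0$, consider

$$\begin{aligned}
\mathcal U&=\{|w|\le e^{2a},\ |w-1|\ge\rho\},\\
\mathcal V&=\{{\rm Re}\,z<E+2\rho,\ |{\rm Im}\,z|<2\rho,\ |z-x_l|>\rho/2\ \text{for all}\ l\}.
\end{aligned}$$

We take $1+\rho<e^{2a}$ and $E+2\rho<\Delta'-\eta$, with the $x_l$ more than $5\rho$ apart. Then $\mathcal V$ is connected, meets $\mathcal B$, and contains the circle $\Gamma=\{|z-E|=\rho\}$.

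The estimates (A·3) and (A·4), together with eq. (13), show that $\mathcal U\times\mathcal V$ lies in the region (17) if first $\rho$ and then $r<\rho/4$ are chosen small enough. We fix them in this way.

Cauchy's formula on $\mathcal U$ now gives, uniformly on $\Gamma$,

$$F_j(z)=L_j(z)+O(e^{-2aj}),\qquad L_j(z)=-\frac1{2\pi i}\oint_{|w-1|=\rho}\frac{G(w,z)}{w^{j+1}}\,dw.\tag{18}$$

The function $L_j$ is holomorphic on $\mathcal V$. On $\mathcal V\cap\mathcal B$ it can be evaluated from eq. (16), with the result

$$L_{j+1}(z)-L_j(z)=\int_0^\infty dt\;e^{tz}\int_{|y-1|\le r}y^j(y-1)\,d\nu_{\beta_0+t}(y).\tag{19}$$

In this integral $|y-1|\le e^{-\Delta'(\beta_0+t)}$, so it converges throughout ${\rm Re}\,z<\Delta'-\eta$. By the identity theorem, $L_{j+1}-L_j$ therefore extends holomorphically to the whole disc bounded by $\Gamma$.

The power sums of the deviations are

$$s_k(j)=\sum_l\delta_l(N)^k=-\frac1{2\pi i}\oint_\Gamma(z-E)^ke^{\beta_0z}F_j(z)\,dz .$$

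The term (19) drops out of their differences. Hence

$$s_k(j+1)-s_k(j)=O(e^{-2aj})\qquad(k=0,1,2).\tag{20}$$

The integer $s_0(j)$ is thus eventually constant, which completes (a). By §2.2, $s_1(j)$ and $s_2(j)$ tend to zero. Summing eq. (20) from $j$ to infinity shows that both are $O(e^{-aN})$. Since $a<1/\xi_E$ was arbitrary, (b) follows. $\square$

### *2.4 Comparison with a solvable chain*

For large $\xi$, eq. (4) reads

$$\frac1{\xi_E}=\frac1\xi\sqrt{1-\frac{E^2}{\Delta^2}}\;\bigl[1+O(\xi^{-2})\bigr],\tag{21}$$

which is the field-theoretical exponent. The following example shows that this exponent is the natural limit of the method.

The proof applies equally to a spin-1/2 XY chain with alternating hopping amplitudes $t_1>t_2>0$. Each strong bond is taken as a unit cell, and one strong bond is weakened to form the defect. Both transfer kernels are again real and symmetric. The free-fermion solution gives (G), with $\Delta=t_1-t_2$ and $1/\xi=\ln(t_1/t_2)$.

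At energy $x$ in the gap, the one-particle transfer matrix of a cell has eigenvalues $-e^{\pm\gamma(x)}$, where

$$\sinh\frac{\gamma(x)}2=\sqrt{1-\frac{x^2}{\Delta^2}}\,\sinh\frac1{2\xi}.$$

The quantization condition on the ring has the form $u(x)e^{N\gamma(x)}+v(x)e^{-N\gamma(x)}=\pm2$, with $u$ and $v$ analytic. A bound state at $0<E<\Delta$ is a zero of $u$. Its displacement is therefore at least a constant times $e^{-N\gamma(E)}$, which dominates the correction from the Fermi sea.

The exponent $\gamma(E)$ also has the expansion (21). Thus no bound for this class of chains that depends only on $E$, $\Delta$ and $\xi$ can improve on eq. (4) by more than a factor $1+O(\xi^{-2})$.

## §3. Analysis of the Numerical and Experimental Data

The theorem restricts the fitting formula (1). If that formula is asymptotically correct with $A\ne0$, and the limiting levels concerned are nondegenerate in their sectors, then

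$$\xi_{\rm fit}\le\xi_E,\qquad E=\Delta_{(M,P)}(\infty).\tag{22}$$

The limiting levels reported in ref. 7 are indeed distinct within each sector. Part (a) also proves, under (G), the statement used there that the impurity does not alter the Haldane gap.

To illustrate eq. (22) at $d=0$, we use $\Delta=0.4105$ and identify $\xi$ with the numerically known correlation length $6.03$.$^{21)}$ This identification is an input to the illustration and is not part of the theorem. For $J'>0$ the quartet lies at $E\simeq3\alpha J'/2$ to first order, with $\alpha=1.064$.$^{6)}$ The resulting values are as follows.

| $J'$ | $E/\Delta$ | $\xi_E$ |
|---|---|---|
| 0.05 | 0.19 | 6.15 |
| 0.10 | 0.39 | 6.55 |
| 0.20 | 0.78 | 9.6 |

The guaranteed decay length stays close to the bulk value until the level comes near the continuum. At the largest coupling considered in ref. 7, it is more than half the length of the longest ring diagonalized.

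For NENP:Cu$^{2+}$, the ESR levels quoted in ref. 7 have $E/\Delta=0.02$, $0.09$ and $0.26$. Equation (21) gives $\xi_E/\xi\simeq1.000$, $1.004$ and $1.036$. If (G) holds at $d=0.2$, the asymptotic decay length of each of these levels therefore exceeds that of the pure ring by at most about 4%. This supports the exponential extrapolation behind the estimate $J'=-0.048$. It does not change that value.

## §4. Summary

We have studied the spin-1 ring with a spin-1/2 impurity at arbitrary coupling. Under the bulk condition (G), we have proved that the levels in the Haldane gap converge and that the continuum begins exactly at the bulk gap. We have also bounded the finite-size correction of each level by eq. (4), which involves only its own energy and two constants of the pure chain. For $d=0$ and $|d-1/4|\le10^{-6}$, condition (G) follows from the computer-assisted results of refs. 11 and 14.

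Some questions remain open. Condition (G) has not been established at $d=0.1$, $0.2$, $0.3$ or $0.4$. For the spin-1 chain we have proved an upper bound only, so the amplitude $A$ and the power $p$ in eq. (1) are not determined. The bound is asymptotic and does not supply numerical error bars at $N=17$.

## Appendix

We first derive (G). Reference 11 proves, for $d=0$ and all $j\ge0$, that

$$\frac{Z_{2n_j}(b_j)}{Z_{n_j}(b_j)^2}\ge1-u_j,\qquad\frac{Z_{2n_j}(2b_j)}{Z_{2n_j}(b_j)^2}\ge1-u_j,\tag{A·1}$$

where $(n_j,b_j)=2^j(2304,784)$ and $u_j=20^{-2^j}/5$. Reference 14 gives the same bounds for $|d-1/4|\le10^{-6}$, with $(n_j,b_j)=2^j(1792,736)$. The ratios do not depend on the origin of energy.

Put $Y_j=\ln Z_{n_j}(b_j)$. The square of the first inequality times the second gives

$$Y_j\le\tfrac14Y_{j+1}+\tfrac34|\ln(1-u_j)|.$$

Our choice of the origin of energy implies $4^{-j}Y_j\to0$. Iteration therefore gives $Y_j\le|\ln(1-u_j)|$. For even $n$ with $n_j\le n<2n_j$, eq. (8) yields

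$$Z_n(n)\le(1-u_j)^{-12},\tag{A·2}$$

and (G) follows.

We next state the cross theorem.$^{18)}$ Let $\mathcal D,\mathcal G\subset\mathbb C$ be domains, and let $\mathcal A\subset\mathcal D$ and $\mathcal B\subset\mathcal G$ be nonempty open sets. Let $h_{\mathcal D}$ be the upper envelope of the subharmonic functions on $\mathcal D$ that are at most 1 everywhere and at most 0 on $\mathcal A$. Define $h_{\mathcal G}$ in the same way. Then every holomorphic function on $(\mathcal A\times\mathcal G)\cup(\mathcal D\times\mathcal B)$ extends holomorphically to the region (17).

For the regions of §2.3, the competing subharmonic functions are also nonpositive on the boundaries of $\mathcal A$ and $\mathcal B$, since a disc and a half-plane are not thin at their boundary points. In ${\rm Re}\,z\ge-\eta$ the maximum principle gives

$$h_{\mathcal G}(z)\le\frac2\pi\,{\rm Re}\arcsin\frac{z+\eta}{\Delta'+\eta}+\frac1{\ln(\eta/r)}\sum_l\ln\Bigl|\frac{z+x_l+2\eta}{z-x_l}\Bigr|.\tag{A·3}$$

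Indeed, the right-hand side is harmonic off the slits, nonnegative, and at least 1 on each slit. As $r\to0$, its second term tends to zero uniformly on $\mathcal V\setminus\mathcal B$. As $\rho\to0$, the supremum of its first term on that set tends to the first term of eq. (13).

For $h_{\mathcal D}$, the short slit around $w=1$ is treated in the same way, using the Green function of the exterior of $\mathcal A$ with pole at 1. It contributes $O(1/\ln(1/r))$ on $\mathcal U$. It remains to bound the bounded harmonic function $h$, defined outside $\mathcal A$ and off the ray $[e^{2\kappa},\infty)$, which equals 0 on the circle $\partial\mathcal A$ and 1 on the ray.

We claim that $h(w)\le h(|w|)$. Reflect in the line through the origin that interchanges $w$ and $|w|$. On the side containing the ray, the reflected function minus $h$ is harmonic off the ray and nonpositive on the boundary. The claim follows from the maximum principle.

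The map $\zeta=(we^{2\eta}-1)/(we^{2\eta}+1)$ sends the exterior of $\mathcal A$ to the right half-plane. It sends the ray to $[k,1]$, where $k=\tanh(\kappa+\eta)$. Enlarging this slit to $[k,\infty)$ gives $h\le(2/\pi)\,{\rm Re}\arcsin(\zeta/k)$. At $w=e^{2s}$ we have $\zeta=\tanh(s+\eta)$. Hence, on $\mathcal U$,

$$h_{\mathcal D}(w)\le\frac2\pi\arcsin\frac{\tanh(a+\eta)}{\tanh(\kappa+\eta)}+O\Bigl(\frac1{\ln(1/r)}\Bigr).\tag{A·4}$$

## References

1) F. D. M. Haldane: Phys. Rev. Lett. **50** (1983) 1153.
2) I. Affleck, T. Kennedy, E. H. Lieb and H. Tasaki: Commun. Math. Phys. **115** (1988) 477.
3) T. Kennedy: J. Phys. Condens. Matter **2** (1990) 5737.
4) M. Hagiwara, K. Katsumata, I. Affleck, B. I. Halperin and J. P. Renard: Phys. Rev. Lett. **65** (1990) 3181.
5) M. Kaburagi and T. Tonegawa: J. Phys. Soc. Jpn. **63** (1994) 420.
6) E. S. Sørensen and I. Affleck: Phys. Rev. B **51** (1995) 16115.
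7) T. Tonegawa and M. Kaburagi: arXiv:cond-mat/9508029.
8) M. Lüscher: Commun. Math. Phys. **104** (1986) 177.
9) Z. Bajnok, L. Palla and G. Takács: arXiv:hep-th/0412192; arXiv:hep-th/0611176.
10) W. De Roeck and M. Schütz: J. Math. Phys. **56** (2015) 061901.
11) OpenAI: *The periodic spin-one Haldane gap*, preprint (September 24, 2026), github.com/openai/math. The bounds (A·1) are the dyadic purity estimates of the proposition "Uniform gap from two initial purities".
12) S. Lu: arXiv:2611.11049.
13) T. Grover: arXiv:2611.07400.
14) D. Richards-Smith: arXiv:2611.39275.
15) M. Suzuki: Phys. Rev. B **31** (1985) 2957.
16) M. Aizenman and B. Nachtergaele: Commun. Math. Phys. **164** (1994) 17.
17) J. Fröhlich, R. Israel, E. H. Lieb and B. Simon: Commun. Math. Phys. **62** (1978) 1.
18) J. Siciak: Ann. Polon. Math. **22** (1969) 145; V. P. Zakharyuta: Math. USSR Sb. **30** (1976) 51; M. Jarnicki and P. Pflug: *Separately Analytic Functions* (European Mathematical Society, Zürich, 2011).
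19) K. Osterwalder and R. Schrader: Commun. Math. Phys. **42** (1975) 281.
20) E. W. Cheney: *Introduction to Approximation Theory* (McGraw-Hill, New York, 1966) Chap. 4.
21) S. R. White and D. A. Huse: Phys. Rev. B **48** (1993) 3844.
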